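\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem 4.3}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\var{\operatorname{Var}}
\def\del{\partial}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}

\numberwithin{equation}{section}
\begin{document}

\title[De Rham Cohomology from One Exponential]
      {Computing de Rham Cohomology of Open Subsets of Affine Space
       from One Exponential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U\subseteq\C^n$ be the complement of the common zeros of
polynomials $f_1,\ldots,f_r$. We give a short proof of U.~Walther's
theorem that $H^\bullet_{dR}(U,\C)$ can be computed with Gr\"obner bases
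of differential operators. His extension to cohomology with support
follows as a special case.

In place of a complex of localizations we resolve one cyclic module, the
one generated by $\exp(y_1f_1+\cdots+y_rf_r)$. Apart from Buchberger's
algorithm, the only result on $D$-modules that we quote is Bernstein's
inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
By the work of A.~Grothendieck \cite{G} and R.~Hartshorne \cite{H}, the
singular cohomology of a complex variety can be described through
algebraic differential forms. The spaces of forms have infinite
dimension, so this description is not yet an algorithm.

T.~Oaku and N.~Takayama \cite{OT2} made it one for the complement of a
hypersurface $f=0$ in $\C^n$. They use the Bernstein--Sato polynomial to
present $\C[x,1/f]$ over the Weyl algebra, resolve this module compatibly
with the $V$-filtration, and truncate at the largest integer root of a
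$b$-function \cite{OT1}. U.~Walther \cite{W1} treated any number of
equations by carrying out each of these steps for the whole
Mayer--Vietoris complex of localizations. Most of his labor goes into
replacing that complex by a free $V$-strict one. He gave a second
construction of the replacement in \cite{W2}; the resulting method is
reviewed in \cite[Section 2]{W3}.

The aim of this note is a simpler proof of Walther's result.

\begin{mainthm}
For every Zariski-closed set $Y\subseteq\C^n$, given by equations,
finitely many Gr\"obner basis calculations with differential operators
determine all the groups $H^i_{dR}(\C^n\setminus Y,\C)$.
\end{mainthm}

Our point is that the algorithm need never see the Mayer--Vietoris
complex. If $Y=\var(f_1,\ldots,f_r)$ and $\varphi=\sum y_jf_j$, the
desired cohomology can be read off from the single module
$E=\C[x,y]e^\varphi$, whose relations can be written down at sight. So
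there are no localizations to present and no Bernstein--Sato polynomials
to find, even for $r=1$. No complex has to be made strict, and no
cohomology modules have to be computed or shown to be specializable. What
remains is one elimination, one minimal polynomial and one graded free
resolution, all for ordinary term orders. The price is $r$ additional
variables, and we make no claim about running time.

The ingredients have the following sources. Proposition
\ref{prop-exp}, which compares $U$ with $E$, is an instance of Dwork
cohomology. It follows from a theorem of A.~Dimca, F.~Maaref, C.~Sabbah
and M.~Saito \cite[Theorem 0.2]{DMSS}, which extends work of N.~Katz and
of A.~Adolphson and S.~Sperber \cite{AS}. Homogenizing by a central
variable and truncating by a $b$-function is the method of \cite{OT1}.
That paper also computes local cohomology from the graph of
$(f_1,\ldots,f_r)$, whose delta function is a partial Fourier transform
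of $e^\varphi$. We know of no earlier proof of Walther's theorem that
combines these two ideas. Neither is used here as a black box, since for
$E$ both have short direct proofs.

The plan is as follows. Section \ref{sec-exp} passes from $U$ to $E$. In
section \ref{sec-res} we homogenize $E$ and resolve the result. Section
\ref{sec-coh} locates one graded piece of finite dimension that carries
the cohomology, and this proves the theorem. Section \ref{sec-supp} deals
with supports.

\section{De Rham Cohomology and the Exponential Module}
\label{sec-exp}
\subsection{Notation}
Let $R=\C[x_1,\ldots,x_n]$, $Y=\var(f_1,\ldots,f_r)$ and
$U=\C^n\setminus Y$. Leaving aside the trivial case $U=\emptyset$, we
take $r\ge1$ and all $f_j\ne0$. As the algorithm of \cite{W1} also
requires, the coefficients of the input are to lie in a subfield of $\C$
over which one can calculate exactly and find the integer roots of a
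polynomial. Any explicitly given finitely generated extension of $\Q$
will do. No calculation below leaves that field.

Put $N=n+r$ and $(z_1,\ldots,z_N)=(x_1,\ldots,x_n,y_1,\ldots,y_r)$. Let
$D$ be the Weyl algebra generated by the $z_i$ and
$\del_i=\del/\del z_i$. The de Rham complex of a left $D$-module $M$ is
\[
\Omega^\bullet(M)=M\otimes_\C{\textstyle\bigwedge^\bullet}
 (\C\,dz_1\oplus\cdots\oplus\C\,dz_N),\qquad
d(w\otimes\omega)=\sum_i\del_iw\otimes dz_i\wedge\omega .
\]
We write $\Omega_x^\bullet$ or $\Omega_y^\bullet$ for the same
construction in the $x$- or $y$-variables alone. When it is applied to a
complex, the total complex is meant. It preserves quasi-isomorphisms, as
the finite filtration by form degree shows. Finally, set
\[
\varphi=y_1f_1+\cdots+y_rf_r,\qquad \delta=\deg\varphi\ge1,\qquad
E=\C[z]e^\varphi ,
\]
with $D$ acting on $E$ by multiplication and differentiation.

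\subsection{Two standard facts}
We shall use the following.
\begin{itemize}
\item[(G)] Over a Weyl algebra with finitely many central variables
adjoined, Gr\"obner bases allow one to compute normal forms modulo a left
ideal, to eliminate a central variable from a left ideal, and to find
finitely many generators for the kernel of a map between free modules of
finite rank (\cite{KW}, \cite[Section 3]{OT1}).
\item[(B)] (Bernstein's inequality; \cite{B}, \cite[Chapter 9]{C}.) In
the $N$-th Weyl algebra over a field $K$ of characteristic zero, let
$B_k$ be the span of the monomials $z^\alpha\del^\beta$ with
$|\alpha|+|\beta|\le k$. If $w$ is a nonzero element of a left module,
there is $c>0$ with $\dim_KB_kw\ge ck^N$ for all large $k$.
\end{itemize}

\subsection{Replacing denominators by an exponential}
For $0\ne f\in R$ and a variable $t$, consider the two complexes
\[
T^\bullet(f)=\bigl(R[t]e^{tf}\stackrel{\del_t}{\longrightarrow}
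R[t]e^{tf}\bigr),\qquad
C^\bullet(f)=\bigl(R\hookrightarrow R_f\bigr),
\]
both placed in degrees $0$ and $1$.

\begin{lem}
\label{lem-laplace}
There is a quasi-isomorphism $\lambda:T^\bullet(f)\to C^\bullet(f)$ that
commutes with all $x_i$ and $\del/\del x_i$.
\end{lem}
\begin{proof}
On $R_f[t]e^{tf}$ we have $\del_t(qe^{tf})=(fq+q')e^{tf}$, where
$q'=\del q/\del t$. This operator is bijective, since $f$ is a unit and
$q\mapsto q'$ is $R_f$-linear and locally nilpotent. Let
$\varepsilon(qe^{tf})=q(0)$, and define $\lambda^0=\varepsilon$ and
$\lambda^1=\varepsilon\circ\del_t^{-1}$ on $R[t]e^{tf}$. This is a chain
map. It commutes with $x_i$ and $\del/\del x_i$ because $\varepsilon$ and
$\del_t$ do. It is surjective because
\[
\lambda^0(e^{tf})=1,\qquad \lambda^1(t^ke^{tf})=(-1)^kk!/f^{k+1}.
\]

It remains to see that the injective map
$\del_t:\ker\lambda^0\to\ker\lambda^1$ is onto. If
$pe^{tf}\in\ker\lambda^1$, then $p=fq+q'$ for some $q\in R_f[t]$ with
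$q(0)=0$. The coefficients of $q$ satisfy $q_0=0$ and
$(k+1)q_{k+1}=p_k-fq_k$, so they all lie in $R$. Hence
$qe^{tf}\in\ker\lambda^0$.
\end{proof}

\begin{prop}
\label{prop-exp}
We have $H^0_{dR}(U,\C)=\C$, and
$H^i_{dR}(U,\C)\cong H^{i+1}(\Omega^\bullet(E))$ for $i\ge1$.
\end{prop}
\begin{proof}
The first claim holds since $U$ is connected. Taking tensor products over
$R$, we have $\bigotimes_jT^\bullet(f_j)=\Omega_y^\bullet(E)$, where the
$j$-th factor uses the variable $y_j$. Put
\[
C^\bullet=\bigotimes_jC^\bullet(f_j)=
\Bigl(R\to\bigoplus_jR_{f_j}\to\bigoplus_{j<k}R_{f_jf_k}\to\cdots\Bigr).
\]
All factors are bounded complexes of flat $R$-modules. So the maps of
lemma \ref{lem-laplace} tensor to a quasi-isomorphism
$\Omega_y^\bullet(E)\to C^\bullet$, which commutes with the
$\del/\del x_i$ by the Leibniz rule. Applying $\Omega_x^\bullet$ gives a
quasi-isomorphism $\Omega^\bullet(E)\to\Omega_x^\bullet(C^\bullet)$.

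Now consider the exact sequence
\[
0\to\Omega_x^\bullet(C^{\ge1})\to\Omega_x^\bullet(C^\bullet)\to
\Omega_x^\bullet(R)\to0 .
\]
Up to a shift by one, the left term is the \v Cech--de Rham complex for
the cover of $U$ by the affine sets $\{f_j\ne0\}$. Its cohomology in
degree $i+1$ is therefore $H^i_{dR}(U,\C)$. The right term is exact in
positive degrees by the Poincar\'e lemma. The long exact sequence
finishes the proof.
\end{proof}

\section{Computing a Graded Free Resolution}
\label{sec-res}
Let $h$ be a central variable. We grade $D$ and $D[h]$ by
\[
\deg z_i=\deg h=1,\qquad\deg\del_i=-1 .
\]

\begin{df}
For $m\in\Z$ let $E_m\subseteq E$ be the span of all $Pe^\varphi$ with
$P\in D$ homogeneous of degree at most $m$. These spaces increase with
$m$, their union is $E$, and $z_iE_m\subseteq E_{m+1}$,
$\del_iE_m\subseteq E_{m-1}$. Hence
\[
L=\bigoplus_{m\in\Z}E_m
\]
is a graded $D[h]$-module, with $h$ acting by the inclusions
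$E_m\hookrightarrow E_{m+1}$. It is generated by the element
$v=e^\varphi\in E_0$ of degree zero. Let $J\subseteq D[h]$ be the
annihilator of $v$, a graded left ideal.
\end{df}

Write $\varphi_i=\del\varphi/\del z_i$. The operators $\del_i-\varphi_i$
kill $e^\varphi$, and they homogenize to
\[
Q_i=h^\delta\del_i-h^{\delta-1}\varphi_i(z/h)\in D[h],\qquad
\deg Q_i=\delta-1 .
\]

\begin{lem}
\label{lem-ann}
Let $u$ be another central variable. Then $J$ is the intersection of
$D[h]$ with the left ideal of $D[h,u]$ generated by $Q_1,\ldots,Q_N$ and
$1-hu$.
\end{lem}
\begin{proof}
Let $I=\sum_iD[h]Q_i$. Since $D[h,u]/(1-hu)=D[h,h^{-1}]$, the
intersection consists of those $P$ with $h^kP\in I$ for some $k$. Such a
$P$ lies in $J$, because $Q_iv=0$ and $h$ is injective on $L$.

Conversely, let $P\in J$ be homogeneous. Modulo $I$ we may replace a
right factor $h^\delta\del_i$ by a polynomial, which lowers the order. So
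for large $k$ the operator $h^kP$ is congruent modulo $I$ to a
homogeneous polynomial $p(z,h)$. Then $pv=0$, which says that
$p(z,1)e^\varphi=0$. Thus $p=0$.
\end{proof}

By (G) we can now compute $J$, and then as many steps as we like of a
resolution
\begin{equation}
\label{resolution}
\cdots\to A^{-2}\to A^{-1}\to A^0=D[h]\to L\to0
\end{equation}
by graded free $D[h]$-modules of finite rank, with maps of degree zero.
Indeed, each kernel is graded, so any generators for it may be replaced
by their homogeneous components. The next free module gets one basis
element for each component, of the same degree.

\section{Computing Cohomology of $\Omega^\bullet(E)$}
\label{sec-coh}
\subsection{The $b$-function}
Consider the graded $D$-module
\[
\bar L=L/hL=\bigoplus_mE_m/E_{m-1}=D[h]/(J+D[h]h),
\]
which is generated by the class $\bar v$ of $v$. Let
$\theta=\sum_iz_i\del_i$, and define an operator $s$ on $\bar L$ by
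\[
sw=(m-\theta)w\qquad\text{for $w$ of degree $m$.}
\]
Since $\theta P=P(\theta+k)$ for $P\in D$ of degree $k$, the operator $s$
is $D$-linear. Moreover $s^l\bar v=(-\theta)^l\bar v$. So a polynomial
$b(s)$ is zero on $\bar L$ if and only if it kills $\bar v$, that is, if
and only if $b(-\theta)\in J+D[h]h$.

\begin{lem}
\label{lem-b}
There is a nonzero polynomial $b$ with $b(s)=0$ on $\bar L$.
\end{lem}
\begin{proof}
We count dimensions in the manner of \cite{B}. Choose monomials
$P_j\in B_k$ such that the $P_j\bar v$ form a basis of $B_k\bar v$. Then
the $P_je^\varphi$ are linearly independent. For if $m$ is the largest
degree of a $P_j$ occurring in a nontrivial relation, reduction modulo
$E_{m-1}$ gives a nontrivial relation among the $P_j\bar v$. Each
$P_je^\varphi$ equals $pe^\varphi$ for a polynomial $p$ of degree at most
$\delta k$. Therefore
\begin{equation}
\label{growth}
\dim_\C B_k\bar v\le(\delta k+1)^N\qquad\text{for all }k\ge0 .
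\end{equation}

Suppose that there is no $b$. Then $\bar v$ remains nonzero in
$\C(s)\otimes_{\C[s]}\bar L$, a module over the Weyl algebra with
coefficients in $\C(s)$. By (B), for large $k$ there are at least $ck^N$
monomials $P\in B_k$ for which the elements $P\bar v$ are linearly
independent over $\C[s]$. The elements
$s^lP\bar v=P(-\theta)^l\bar v$ with $0\le l\le k$ are then linearly
independent over $\C$, and they lie in $B_{3k}\bar v$. By (\ref{growth})
we get $ck^{N+1}\le(3\delta k+1)^N$ for all large $k$, which is absurd.
\end{proof}

\subsection{Truncation}
Give each $dz_i$ degree one. For a graded $D$-module $M$ the differential
of $\Omega^\bullet(M)$ then preserves degrees, and we write
$\Omega^\bullet(M)_m$ for the part of degree $m$. The $q$-forms in
$\Omega^\bullet(L)_m$ are those with coefficients in $E_{m-q}$. So the
$\Omega^\bullet(L)_m$ are increasing subcomplexes of $\Omega^\bullet(E)$,
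their union is $\Omega^\bullet(E)$, and
\[
\Omega^\bullet(L)_m/\Omega^\bullet(L)_{m-1}=\Omega^\bullet(\bar L)_m .
\]

\begin{lem}
\label{lem-trunc}
Let $b$ be as in lemma \ref{lem-b}. If no integer root of $b$ exceeds the
integer $m$, then $\Omega^\bullet(L)_m\hookrightarrow\Omega^\bullet(E)$
is a quasi-isomorphism.
\end{lem}
\begin{proof}
Cohomology commutes with increasing unions, so it suffices to show that
$\Omega^\bullet(\bar L)_k$ is exact for $k>m$. Let $\iota_i$ be
contraction with $\del/\del z_i$, and put
$\iota(w\otimes\omega)=\sum_iz_iw\otimes\iota_i\omega$. Cartan's formula
for the Euler field reads $d\iota+\iota d=\theta+q$ on $q$-forms, with
$\theta$ acting on the coefficients. In $\Omega^q(\bar L)_k$ these have
degree $k-q$, so
\[
d\iota+\iota d=k-s\qquad\text{on }\Omega^\bullet(\bar L)_k .
\]
Thus the chain map $s$ acts on the cohomology of this complex as the
scalar $k$. As $b(s)=0$ and $b(k)\ne0$, the cohomology vanishes.
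\end{proof}

\subsection{The algorithm}
For a $D[h]$-module $A$ write $\del A=\sum_i\del_iA$. The quotient
$D[h]/\del D[h]$ is $\C[z,h]$, with $\del_i$ acting from the right as
$-\del/\del z_i$. So if $A$ is free on finitely many homogeneous elements
$a_j$, the degree $k$ part of $A/\del A$ has the finite basis
\[
\{\,z^\alpha h^la_j\ :\ |\alpha|+l+\deg a_j=k\,\},
\]
and a map of degree zero between two such modules induces an explicit
matrix of scalars.

\begin{thm}
\label{main}
The following procedure terminates and computes $H^\bullet_{dR}(U,\C)$.
\begin{enumerate}
\item Find $J$ by eliminating $u$ from $Q_1,\ldots,Q_N,\,1-hu$.
\item Compute normal forms of $1,-\theta,(-\theta)^2,\ldots$ modulo
$J+D[h]h$ until they become linearly dependent. This gives $b\ne0$ with
$b(-\theta)\in J+D[h]h$. Choose an integer $m$ that no integer root of
$b$ exceeds.
\item Compute the terms $A^{-N}\to\cdots\to A^0$ of a graded free
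resolution $A^\bullet$ of $D[h]/J$.
\item Let $G^\bullet$ be the degree $m-N$ part of
$A^\bullet/\del A^\bullet$, a complex of finite-dimensional vector
spaces. Return $H^0_{dR}(U,\C)=\C$ and
\[
H^i_{dR}(U,\C)\cong H^{i+1-N}(G^\bullet)\qquad(i\ge1).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Steps 1 and 3 were justified in section \ref{sec-res}, and step 2 ends by
lemma \ref{lem-b}. Step 4 is linear algebra on the terms found in step 3.
We have to verify its formula.

Under left multiplication $D[h]$ is a free
$\C[\del_1,\ldots,\del_N]$-module, with basis $\{z^\alpha h^l\}$. Hence
$\Omega^\bullet(A^{-p})$, which is the Koszul complex of
$\del_1,\ldots,\del_N$ on $A^{-p}$, has cohomology only in position $N$.
This fact and the exactness of (\ref{resolution}) show, respectively,
that the two natural maps
\[
(A^\bullet/\del A^\bullet)[-N]\otimes dz_1\wedge\cdots\wedge dz_N
\longleftarrow\Omega^\bullet(A^\bullet)\longrightarrow\Omega^\bullet(L)
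\]
are quasi-isomorphisms; note that the double complex in the middle has
only $N+1$ nonzero rows. Both maps preserve the grading. In degree $m$,
together with lemma \ref{lem-trunc} and proposition \ref{prop-exp}, they
give for $i\ge1$
\[
H^{i+1-N}(G^\bullet)\cong H^{i+1}(\Omega^\bullet(L)_m)\cong
H^{i+1}(\Omega^\bullet(E))\cong H^i_{dR}(U,\C).\qedhere
\]
\end{proof}

Finding a $b$-function from a dependence among normal forms, as in step
2, is a device of M.~Noro \cite{N}.

\begin{ex}
Let $U=\C^n\setminus\{0\}$ and $f_j=x_j$, so that $N=2n$. The $Q_i$ are
the commuting operators $h^2\del_{x_j}-y_j$ and $h^2\del_{y_j}-x_j$ of
degree one. The monomials $h^l\del^\beta$ form a basis of $D[h]$ as a
right $\C[Q_1,\ldots,Q_N]$-module. So the $Q_i$ generate $J$, and we may
take their Koszul complex for $A^\bullet$. All $z_i$ kill $\bar v$, whence
$\theta\bar v=-N\bar v$, $b(s)=s-N$ and $m=N$. Since $A^{-p}$ is
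generated in degree $p$, the complex $G^\bullet$ is just $\C$ in position
$0$. We find $\C$ for $i=0$ and $i=2n-1$, and zero otherwise, as we
should for a sphere.
\end{ex}

\section{Cohomology with Support in a Closed Set}
\label{sec-supp}
Let $Z=\var(g_1,\ldots,g_\ell)\subseteq\C^n$. Walther also computes
$H^\bullet_{dR,Z}(U,\C)$, by applying his construction to a larger
complex. We reduce this problem to theorem \ref{main} with the help of
Jouanolou's affine bundle \cite{J}. Put
\[
W=\var(\varphi-1)\subseteq\C^N,\qquad
Z'=\var(\varphi-1,g_1,\ldots,g_\ell)\subseteq W .
\]

\begin{prop}
\label{prop-supp}
$H^i_{dR,Z}(U,\C)\cong H^{i+1}_{dR}(\C^N\setminus Z',\C)$ for all
$i\ge0$.
\end{prop}
\begin{proof}
For smooth varieties algebraic de Rham cohomology is singular cohomology
with complex coefficients \cite{G}. By the five lemma the left side is
therefore the singular group $H^i(U,U\setminus Z)$. Over $\{f_j\ne0\}$ the
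equation $\varphi=1$ can be solved for $y_j$. So $W$ is a manifold, and
$W\to U$ is a locally trivial bundle with fiber $\C^{r-1}$ in which $Z'$
is the preimage of $Z\cap U$. Hence
\[
H^i(U,U\setminus Z)\cong H^i(W,W\setminus Z')\cong
H^{i+2}(\C^N,\C^N\setminus Z')\cong H^{i+1}(\C^N\setminus Z').
\]
The second isomorphism holds because Poincar\'e duality, on $W$ and on
$\C^N$, identifies both groups with the Borel--Moore homology of $Z'$ in
degree $2N-2-i$. The third holds because $\C^N$ is contractible.
\end{proof}

This proves the correctness of the following.

\begin{alg}
Input: $f_1,\ldots,f_r$ and $g_1,\ldots,g_\ell$ in $R$; an integer
$i\ge0$.

Output: $H^i_{dR,Z}(U,\C)$, for $U=\C^n\setminus\var(f_1,\ldots,f_r)$ and
$Z=\var(g_1,\ldots,g_\ell)$.

Begin
\begin{enumerate}
\item Run the procedure of theorem \ref{main} on the nonzero members of
the list $\sum y_jf_j-1,\,g_1,\ldots,g_\ell$, regarded as polynomials on
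$\C^{n+r}$.
\item Return the group that it produces in degree $i+1$.
\end{enumerate}

End.
\end{alg}

\end{document}
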